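\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Adj}{\mathsf{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\nlra}{\nleftrightarrow}

\title{The sharp threshold for an anisotropic percolation system on $\Z^2$,\\
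and the critical scaling of the layered Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study bond percolation on $\Z^2$ in which horizontal edges of length at most $N$ are open
with probability $(1+\theta N^{-2/5})/(2N)$ and nearest neighbour vertical edges with
probability $\kappa N^{-2/5}$. For $\theta=0$, Mountford, Vares and Xue proved that percolation
fails for $\kappa<C_1$ and occurs for $\kappa>C_2$. We close the gap between these constants.
For every $\theta\in\R$ the critical value of $\kappa$ converges as $N\to\infty$, and the limit
is the survival threshold of a system of coupled measure-valued epidemics. The proof combines
a renormalization that is uniform in $N$ with a differential inequality for an auxiliary
site-bond model. We also prove the conjecture of Fontes, Marchetti, Merola, Presutti and Vares
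from which the problem arose: for Ising layers with a Kac potential of range $1/\gamma$ at the
mean field critical temperature, the critical vertical coupling is of order $\gamma^{2/3}$.
\end{abstract}

\section{Introduction}

Join $(x,i)$ and $(y,i)$ in $\Z^2$ by a horizontal edge when $1\le |x-y|\le N$, and join $(x,i)$
to $(x,i+1)$ by a vertical edge. Edges are open independently, with probability $p_N$ if
horizontal and $\epsilon$ if vertical. Write $\epsilon_c(N)$ for the infimum of those $\epsilon$
for which there is an infinite cluster. For $p_N=1/(2N)$, Mountford, Vares and Xue
\cite[Theorem 1.1]{MVX} proved that
\begin{equation}\label{eq:MVX}
0<\liminf_{N\to\infty}N^{2/5}\epsilon_c(N)\le\limsup_{N\to\infty}N^{2/5}\epsilon_c(N)<\infty .
\end{equation}
Our main purpose is to show that the limit exists, and to identify it.

Building on Mueller and Tribe \cite{MuT} and Lalley \cite{Lal}, the paper \cite{MVX} shows that
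the growth of a cluster in one layer converges to a measure-valued epidemic. When all layers
are explored together, the limit is the system
\begin{equation}\label{eq:spde}
\partial_tu_i=\tfrac16\partial_x^2u_i+\theta u_i+\kappa(u_{i-1}+u_{i+1})
-u_i\int_0^tu_i(r,\cdot)\,dr+\sqrt{u_i}\,\dot W_i,\qquad i\in\Z,
\end{equation}
with independent space-time white noises $\dot W_i$. We interpret it as a martingale problem in
Section \ref{sec:limit}. Say that $(\theta,\kappa)$ \emph{survives} if, from a nonzero finite
initial measure of compact support, the solution has positive probability of never reaching
zero. This does not depend on the initial measure (Corollary \ref{cor:surv}). Put
\[
\kappa_c(\theta)=\inf\{\kappa>0:(\theta,\kappa)\text{ survives}\}.
\]
Weak convergence concerns bounded times, so it does not by itself give convergence of
thresholds. Lalley, Perkins and Zheng \cite{LPZ} discuss this difficulty for the long range
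contact process and for spatial epidemics. For spread-out percolation in dimensions two and
three, see the bounds of matching order of Frei and Perkins \cite{FP} and Hong \cite{Hong}.

\begin{theorem}\label{thm:main}
The function $\kappa_c$ maps $\R$ into $(0,\infty)$, and it is nonincreasing and locally
Lipschitz. If $N^{2/5}(2Np_N-1)\to\theta\in\R$, then
\[
\lim_{N\to\infty}N^{2/5}\epsilon_c(N)=\kappa_c(\theta).
\]
If moreover $\epsilon=\kappa N^{-2/5}$ with $\kappa>\kappa_c(\theta)$, then
$\P(0\lra\infty)$ is of exact order $N^{-2/5}$.
\end{theorem}

In particular the theorem of \cite{MVX} holds with $C_1=C_2=\kappa_c(0)$.

The percolation model was introduced as an analogue of the Ising model on $\Z^2$ with inverse
temperature $1$ and formal Hamiltonian
\[
-\frac12\sum_i\sum_{x\ne y}J_\gamma(x,y)\sigma(x,i)\sigma(y,i)
-\epsilon\sum_{x,i}\sigma(x,i)\sigma(x,i+1).
\]
Here $J_\gamma(x,y)=c_\gamma\gamma J(\gamma(x-y))\one_{x\ne y}$, where $J$ is a symmetric $C^1$
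probability density supported in $[-1,1]$ with $J(0)>0$, and $c_\gamma$ is such that
$\sum_yJ_\gamma(x,y)=1$. Fontes, Marchetti, Merola, Presutti and Vares \cite{FMMPV} proved that
for fixed $\epsilon>0$ the plus and minus states $\mu^\pm_\gamma$ differ once $\gamma$ is small.
They conjectured that for $\epsilon=\kappa\gamma^{2/3}$ these states differ if $\kappa$ is large
and coincide if $\kappa$ is small. We prove this too.

\begin{theorem}\label{thm:ising}
There are $0<c_1<c_2<\infty$ such that, for all small $\gamma$, we have
$\mu_\gamma^+=\mu_\gamma^-$ if $0\le\epsilon\le c_1\gamma^{2/3}$, and
$\mu_\gamma^+\ne\mu_\gamma^-$ if $\epsilon\ge c_2\gamma^{2/3}$.
\end{theorem}

\begin{remark}
(a) To deduce percolation from survival we use the sprinkling and dynamic renormalization of
Grimmett and Marstrand \cite{GM}, without seeds, as Martineau and Tassion \cite{MaT} do in a
different way. The usual finite energy bounds degenerate as $N\to\infty$, and Lemmas
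\ref{lem:link} and \ref{lem:sprinkle} replace them. The sprinkling increases $\theta$. To return
to the original $\theta$ we use a differential inequality in the spirit of Aizenman and Grimmett
\cite{AG}. It contains an extra site parameter, which disappears in the limit by scaling.

(b) Theorem \ref{thm:ising} contradicts Remark (b) after Theorem 1.1 in the arXiv version of
\cite{MVX}, which infers uniqueness for $\epsilon=\kappa\gamma^{2/5}$ with $\kappa$ small. The
random-cluster parameter of a horizontal edge is $1-e^{-2J_\gamma(x,y)}$. The dominating product
measure therefore has mean horizontal degree close to $2$, and \eqref{eq:MVX} does not apply to
it. This does not affect \eqref{eq:MVX} itself.

(c) We do not compute $\kappa_c(\theta)$ or treat the case $\kappa=\kappa_c(\theta)$. For the
Ising model we obtain the conjectured order, but not a sharp constant.

(d) Section \ref{sec:env} contains estimates on connection probabilities. The scaling limit and
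the differential inequality are in Section \ref{sec:limit}, and Theorem \ref{thm:main} is proved
in Section \ref{sec:perc}. Section \ref{sec:ising} proves Theorem \ref{thm:ising} and depends
only on the appendix. For the Harris and BK inequalities and Russo's formula see \cite{Gri}.
\end{remark}

\section{Estimates from the branching envelope}\label{sec:env}

Put $n=N^{2/5}$ and let $\ell$ be an odd integer with $|\ell-n^3|\le1$. We rescale the vertex
set to $V=\ell^{-1}\Z\times\Z$, with origin $o$. The horizontal range becomes
$N/\ell\sim n^{-1/2}$. The \emph{cell} $z=(z_1,z_2)\in\Z^2$ consists of the $\ell$ vertices in
$(z_1-\frac12,z_1+\frac12)\times\{z_2\}$. Subsets of $\Z^2$ are identified with unions of cells.
Let $\Lambda(a,b)=([-a,a]\times[-b,b])\cap\Z^2$ and $B_m=\Lambda(m,m)$. For a rectangle
$\Lambda\subset\Z^2$ let $\Lambda^{+r}=\Lambda+B_r$.

In the \emph{model $(\theta,\kappa,s)$}, where $\frac12\le s\le1$, sites are open with
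probability $s$, horizontal edges with probability $(1+\theta/n)/(2Ns)$, and vertical edges with
probability $\kappa/(ns)$. A path is open if all its sites and edges are open. The model of the
introduction has $s=1$, and we then omit $s$. Throughout, $N$ is large. Constants $c,C$ are
independent of $N$ and $s$, and uniform for $(\theta,\kappa)$ in a compact set.

Let $D$ be the transition matrix of a uniform horizontal step and $\Adj$ the adjacency matrix of
the vertical edges. The envelope has mean matrix
\[
w=(1+\theta/n)D+(\kappa/n)\Adj .
\]
The \emph{weight} $w(\Gamma)$ of a walk is the product of $w$ over its steps. Write
$G=\sum_{1\le k\le3n}w^k=G'+G''$, where $G''$ collects the purely vertical walks. Since $D$ and
$\Adj$ commute, $G'\le Ce^{3\kappa\Adj}\sum_{1\le k\le3n}D^k$. Lemma \ref{lem:rw}(b) then gives
\begin{equation}\label{eq:green}
\sum_z\max_{v\in z}G'(u,v)\le\frac C{n^2},\qquad \sum_vG''(u,v)\le\frac Cn,\qquad
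G(u,v)\le\frac C{n^2}+\frac Cn\Adj(u,v).
\end{equation}
Also $\sum_vG(u,v)\le Cn$, and $\psi(v)=1+|v|^2$ satisfies
\begin{equation}\label{eq:lyap}
w\psi\le(1+C/n)\psi .
\end{equation}

A \emph{source} is a function $g:V\to[0,1]$ such that $g[z]:=n^{-1}\sum_{v\in z}g(v)\le2$ for
every cell $z$. It is \emph{diffuse} if $g\le1/n$. The random set $S_g$ contains each $v$ with
probability $g(v)$, independently of everything else. For $0<h\le1$, the \emph{ghost} $\cG_h$ is
the set $S_g$ with $g\equiv h/n^2$.

\begin{lemma}\label{lem:upper}
\begin{enumerate}[label=(\alph*)]
\item In any subgraph, and for $1\le k\le n$, the cluster of $u$ contains a vertex at intrinsic
distance $k$ from $u$ with probability at most $C/k$.
\item For $u\neq v$, $\P(u\lra v)\le Cn^{-2}+Cn^{-1}\Adj(u,v)$. Hence, for $t\le1$, a given set of
at most $tn$ vertices contains two connected vertices with probability at most $Ct$.
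\item For every source $g$, $\P(u\lra S_g\setminus\{u\})\le C/n$. If $g$ is diffuse, then
$\P(u\lra S_g)\le C/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The generation sizes are dominated by a branching process whose offspring number is a sum of
independent Bernoulli variables with parameters $w(u,\cdot)$. Its survival probabilities satisfy
$a_{k+1}\le(1+C/n)a_k-ca_k^2$. So $1/a_{k+1}\ge(1-C/n)/a_k+c$, which gives (a).

(b) Paths of length at most $3n$ contribute at most $G(u,v)$. If the shortest open path is
longer, then $u$ has $\lfloor n\rfloor$ nonempty generations, and so does $v$ in the graph left
after exploring these. By (a) this has probability at most $C/n^2$.

(c) By (a) and \eqref{eq:green}, the first probability is at most
$C/n+\sum_vG(u,v)g(v)\le C/n$. The second exceeds it by at most $g(u)$.
\end{proof}

The lower bounds come from short paths which are the only connection in their cluster.

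\begin{lemma}\label{lem:count}
Let $s=1$. There is $t_0\in(0,1)$ with the following property. For sources $g,g'$ and a finite
$U\subset V$, put
\[
\Sigma=\sum_\Gamma w(\Gamma)\,\P\big(\Gamma\cap S_g=\{v_0\},\ \Gamma\cap S_{g'}=\{v_k\}\big),
\]
the sum being over self-avoiding paths $\Gamma=(v_0,\dots,v_k)$ in $U$ with $0\le k\le t_0n$. Then
$\P(S_g\lra S_{g'}\text{ in }U)\ge\Sigma/(2+\Sigma)$.
\end{lemma}

\begin{proof}
Condition on $\Gamma$ being open and on the event in the sum. By Lemma \ref{lem:upper}, the
following holds with probability at least $1-Ct_0\ge\frac12$: once the edges of $\Gamma$ are
removed, no vertex of $\Gamma$ is connected to another one, or to
$(S_g\cup S_{g'})\setminus\Gamma$. Then $\Gamma$ is the only self-avoiding path from $S_g$ to
$S_{g'}$ in its cluster. So the number $\mathcal N$ of clusters in $U$ that meet both sets has
mean at least $\Sigma/2$. With $q=\P(\mathcal N\ge1)$, the BK inequality gives
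$\P(\mathcal N\ge j)\le q^j$. Hence $\Sigma/2\le q/(1-q)$.
\end{proof}

\begin{lemma}\label{lem:link}
Let $s=1$ and let $\kappa$ be bounded away from $0$. For each $r$ there is $c_r>0$ such that, for
large $N$ and all diffuse sources $g,g'$ supported in a rectangle $\Lambda$,
\[
\P(S_g\nlra S_{g'}\text{ in }\Lambda^{+1})\le
\exp\Big(-c_r\sum_{|z-z'|_\infty\le r}g[z]\,g'[z']\Big).
\]
\end{lemma}

\begin{proof}
Fix cells with $|z-z'|_\infty\le r$. Let $U$ be the smallest rectangle containing both, enlarged
by $1$. For $u\in z$ and $v\in z'$, consider the walks from $u$ to $v$ in $U$ with
$k\in[t_0n/4,t_0n/2]$ horizontal steps and $j=|z_2-z_2'|$ vertical steps. Since
$\binom{k+j}{j}(\kappa/n)^j\ge c_r$, Lemma \ref{lem:rw}(c) shows that their total weight is at
least $c_rn^{-2}$. If $u\ne v$, those that are not self-avoiding have total weight at most
\[
\max_yG(y,y)\,(2G+G^2)(u,v)\le Cn^{-3}.
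\]
If $u=v$ we use the path of length zero. As the sources are diffuse, Lemma \ref{lem:count}
shows that $S_g\cap z$ is connected to $S_{g'}\cap z'$ in $U$ with probability at least
$c_rg[z]g'[z']$.

The pairs $(z,z')$ can be split into $C_r$ classes, in each of which the rectangles $U$ are
disjoint. Use independence within the class that carries the largest part of the sum.
\end{proof}

\section{The layered process}\label{sec:limit}

\subsection{Martingale problem and convergence}

Let $\mu$ be a finite measure of compact support on $\R\times\Z$. We consider continuous
processes $X$ of finite measures on $\R\times\Z$ such that $\int_0^tX_r\,dr$ has a density $L_t$,
with $t\mapsto L_t\in C_b(\R\times\Z)$ continuous. The martingale problem with parameters
$(\theta,\kappa,s)$ asks that for $\phi\in C_c^\infty(\R\times\Z)$,
\begin{equation}\label{eq:MP}
X_t(\phi)=\mu(\phi)+\int_0^tX_r\big(\tfrac16\partial_x^2\phi+\theta\phi+\kappa\Adj\phi-L_r\phi\big)dr
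+M_t(\phi),\qquad \langle M(\phi)\rangle_t=\frac1s\int_0^tX_r(\phi^2)\,dr,
\end{equation}
where $M(\phi)$ is a continuous local martingale starting from $0$. For $s=1$ this is the meaning
of \eqref{eq:spde}. Put $Y=\int_0^\infty X_t(1)\,dt$.

Given a finite $I_0\subset V$, let $R_k=I_0\cup\dots\cup I_k$, where $I_{k+1}$ is the set of
vertices outside $R_k$ joined by an open edge to an open site of $I_k$. The union $\cC(I_0)$ of
the clusters meeting $I_0$ is the set of open sites of $R_\infty$. Put
$X^N_k=n^{-1}\sum_{v\in I_k}\delta_v$ and $\F_k=\sigma(I_0,\dots,I_k)$. The next result extends
\cite[Theorem 3.1]{MVX}, in a weaker topology, to all layers.

\begin{theorem}\label{thm:conv}
Consider the models $(\theta_N,\kappa_N,s)$ with $(\theta_N,\kappa_N)\to(\theta,\kappa)$, where
$\kappa\ge0$. Suppose that the sets $I_0$ lie in a fixed bounded region and that $X_0^N\to\mu$.
Then $(X^N_{\lfloor tn\rfloor})_{t\ge0}$ converges in law to the solution of \eqref{eq:MP}, which
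is unique in law. Moreover $n^{-2}|\cC(I_0)|$ converges in law to $sY$ in $[0,\infty]$, and almost
surely $Y<\infty$ if and only if $X$ reaches $0$.
\end{theorem}

\begin{proof}
Fix $T$ and consider $k\le Tn$. In Steps 1--3 constants may depend on $T$.

\emph{Step 1: decomposition.} Domination by the branching process of Lemma \ref{lem:upper} shows
that all moments of $\sup_kX_k^N(1)$ are bounded. We have
\begin{equation}\label{eq:decomp}
X^N_{k+1}(\phi)=X^N_k(w\phi)-X^N_k\big(w(\phi\one_{R_k})\big)-e_k(\phi)+d_k(\phi).
\end{equation}
Here $nd_k(\phi)$ is the sum of $\phi(v)$ over open edges from an open $u\in I_k$ to some
$v\notin R_k$, minus its conditional mean given $\F_k$. The nonnegative measure $e_k$ corrects for
vertices reached more than once. Thus
\[
\E[e_k(1)\mid\F_k]\le\frac1n\sum_v\big(w\one_{I_k}(v)\big)^2
\le\frac Cn\Big(\frac{|I_k|^2}N+\frac{|I_k|}{n^2}\Big),
\]
so that $\E\sum_ke_k(1)\le Cn^{-1/2}$. Taking $\phi=1$ in \eqref{eq:decomp} gives
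\begin{equation}\label{eq:kill}
\E\sum_kX_k^N(w\one_{R_k})\le C .
\end{equation}
Different $u\in I_k$ contribute independently to $d_k$. Hence
\begin{equation}\label{eq:dk}
\E[|d_k(\phi)|^2\mid\F_k]\le\frac CnX_k^N(w|\phi|^2),\qquad
\E|d_k(\phi)|^4\le\frac{C\|\phi\|_\infty^4}{n^2}.
\end{equation}
If $p_{uv}$ is the probability of the edge $uv$, the contribution of $u$ to $nd_k(\phi)$ has
variance
\[
s\sum_{v\notin R_k}p_{uv}(1-p_{uv})\phi(v)^2+s(1-s)\Big(\sum_{v\notin R_k}p_{uv}\phi(v)\Big)^2 .
\]
For $\phi\in C_c^\infty$ it follows that
\begin{equation}\label{eq:bracket}
n\,\E[d_k(\phi)^2\mid\F_k]=s^{-1}X_k^N(\phi^2)+o(1)X_k^N(1)+O\big(X_k^N(w\one_{R_k})\big).
\end{equation}

\emph{Step 2: the occupation density.} Put $O_k=n^{-1}\sum_{j\le k}X_j^N$ and
$L_k^N=nD\one_{R_k}$. For $|\xi|\le\pi\ell$ and $i\in\Z$, sum \eqref{eq:decomp} over time with
$\phi_{\xi,i}(x,j)=e^{\mathrm i\xi x}\one_{j=i}$. With $\hat D$ as in Lemma \ref{lem:rw}, this
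expresses $n(1-\hat D(\xi/\ell))O_k(\phi_{\xi,i})$ as a martingale plus terms bounded by
\[
C\sup_jX^N_j(1)+\sum_j\big(X_j^N(w\one_{R_j})+e_j(1)\big).
\]
By \eqref{eq:dk} the sum over $i$ of the variances of these martingales is bounded. So Doob's
inequality, \eqref{eq:kill} and Lemma \ref{lem:rw}(a) give
\[
\E\sup_{k,i}|O_k(\phi_{\xi,i})|\le\frac C{1+\min(\xi^2,n)} .
\]
By Fourier inversion,
\[
L_k^N(x,i)=\frac{n^3}{2\pi\ell}\int_{|\xi|\le\pi\ell}e^{-\mathrm i\xi x}\hat D(\xi/\ell)
O_k(\phi_{\xi,i})\,d\xi ,
\]
and we use this formula for all real $x$. Since $|\hat D(\xi/\ell)|\le\min(1,C\sqrt n/|\xi|)$, the
supremum over $(k,x,i)$ of the part $|\xi|>K$ has mean at most $C/K+Cn^{-1/2}\log n$. The part
$|\xi|\le K$ is, up to a vanishing error, a continuous functional of the path of $X^N$. Therefore
$\E\sup_k\|L^N_k\|_\infty\le C$. Furthermore, along any subsequence on which $X^N$ converges in
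law, $L^N$ converges jointly with it, uniformly in time and space. The limit is an occupation
density with the continuity required above.

\emph{Step 3: tightness and identification.} For $\phi\in C_c^\infty$ we claim that, uniformly in
$k$ and in probability,
\[
\sum_{j\le k}X_j^N\big(w(\phi\one_{R_j})\big)-\frac1n\sum_{j\le k}X_j^N(\phi L_j^N)\longrightarrow0 .
\]
For the horizontal part of $w$ this follows from \eqref{eq:kill} and the uniform continuity of
$\phi$. The vertical part is at most $Cn^{-2}$ times the number of vertical edges with both ends in
$R_k$. To count these, reveal the children of one vertex at a time. While at most $Kn^2$ vertices
have been found, a vertex has on average at most $CKn^2/N+C/n$ children that are vertical
neighbours of earlier vertices. Two children of one vertex are never vertical neighbours. So the
count is $O(n^{3/2})$ in probability, which proves the claim.

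Up to vanishing errors, the drift and the bracket of $X^N_{\lfloor tn\rfloor}(\phi)$ are now
Lipschitz in $t$ with tight constants. The jumps of the martingale vanish by \eqref{eq:dk}. By
\eqref{eq:lyap}, $(1+C/n)^{-k}X_k^N(\psi)$ is a supermartingale, which gives compact containment.
By Jakubowski's criterion \cite[Theorem II.4.1]{Per}, $X^N$ is tight with continuous limits. We
have $n(w\phi-\phi)\to\frac16\partial_x^2\phi+\theta\phi+\kappa\Adj\phi$ uniformly, and the
martingales are bounded in $L^4$. So Step 2 and \eqref{eq:bracket} show that every limit solves
\eqref{eq:MP}.

\emph{Step 4: uniqueness.} We argue as in \cite[Section 2.1]{LPZ}. Without the term $L_r\phi$,
\eqref{eq:MP} is the well-posed martingale problem of a Dawson--Watanabe process with motion
generator $\frac16\partial_x^2+\kappa(\Adj-2)$ and growth rate $\theta+2\kappa$. Until
$\|L_t\|_\infty$ reaches $K$, the additional drift is bounded and is a predictable functional of
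$X$. Dawson's Girsanov theorem \cite[Theorem IV.1.6]{Per} determines the law up to that time.
These times tend to infinity with $K$.

\emph{Step 5: total mass.} Let $T\ge3$. If $|R_{\lfloor Tn\rfloor}|\le Kn^2$, then
$|I_k|\le2Kn/T$ for some $k\le Tn/2$. Applying Lemma \ref{lem:upper}(a) at the first such $k$
gives
\[
\P\big(|R_{\lfloor Tn\rfloor}|\le Kn^2,\ I_{\lfloor Tn\rfloor}\ne\emptyset\big)\le CK/T,
\]
with $C$ independent of $T$. Letting $N\to\infty$ and then $T\to\infty$, we find that
$n^{-2}|R_\infty|$ converges in law to $Y$, and that $Y<\infty$ implies extinction. The converse
holds since $0$ is absorbing. Finally, the states of the sites of $R_\infty$, listed in order of
discovery, are independent. The law of large numbers gives the claim on $\cC(I_0)$.
\end{proof}

We say that $(\theta,\kappa,s)$ survives if $\P(Y=\infty)>0$.

\begin{corollary}\label{cor:surv}
In the setting of Theorem \ref{thm:conv}, let $\mu\ne0$ and $\pi_N(h)=n\P(o\lra\cG_h)$.
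\begin{enumerate}[label=(\alph*)]
\item $(\theta,\kappa,s)$ survives if and only if $\inf_h\limsup_N\pi_N(h)>0$. In particular
survival does not depend on $\mu$, and it is preserved by increasing $\theta$ or $\kappa$.
\item $(\theta,\kappa,s)$ survives if and only if $(s^{2/5}\theta,s^{2/5}\kappa,1)$ survives.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) For $u\ne v$, the BK inequality gives
$\P(u\lra\cG_h,\,v\lra\cG_h)\le\P(u\lra v)+\P(o\lra\cG_h)^2$. By Lemma \ref{lem:upper}, the number
of vertices of $I_0$ connected to $\cG_h$ has bounded second moment. Its mean is of order
$\pi_N(h)$. Hence
\[
c\,\pi_N(h)^2\le\P(I_0\lra\cG_h)\le C\pi_N(h).
\]
The middle term converges to $1-\E e^{-hsY}$, which decreases to $\P(Y=\infty)$ as $h\downarrow0$.

(b) Put $\lambda=s^{2/5}$ and
$\tilde X_t(\phi)=\lambda^{3/2}\int\phi(\lambda^{-1/2}x,i)\,dX_{\lambda t}(x,i)$. The occupation
density of $\tilde X$ is $\lambda L_{\lambda t}(\lambda^{1/2}x,i)$, and its branching rate is
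$\lambda^{5/2}/s=1$. So $\tilde X$ solves \eqref{eq:MP} with parameters
$(\lambda\theta,\lambda\kappa,1)$.
\end{proof}

\subsection{Trading horizontal edges for vertical edges}

\begin{proposition}\label{prop:trade}
\begin{enumerate}[label=(\alph*)]
\item If $\kappa>0$ and $(\theta,\kappa)$ survives, then $(\lambda\theta,\lambda\kappa)$ survives
for all $\lambda\ge1$.
\item For each compact subset of $\R\times(0,\infty)$ there are $C,\delta_0>0$ such that, if
$(\theta,\kappa)$ lies in this set and survives, then $(\theta-\delta,\kappa+C\delta)$ survives
for all $0<\delta\le\delta_0$.
\end{enumerate}
\end{proposition}

We first derive this from the following lemma. Its first inequality is a form of Hammersley's
comparison of site and bond percolation \cite{Ham}.

\begin{lemma}\label{lem:diff}
Let $(\theta,\kappa)$ range over a compact subset of $\R\times(0,\infty)$. For every small $t>0$
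there are $C_t$ and $N_t$ such that, for $N\ge N_t$ and every $\cT\subset V$ with finite
complement, the function $f(\theta,\kappa,s)=\P(o\lra\cT)$ satisfies
\[
\partial_sf\ge0,\qquad\partial_\theta f\le2ts\,\partial_sf+C_t\,\partial_\kappa f .
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:trade}]
By the lemma, $f$ is nondecreasing in $s$ and along the curves
$u\mapsto(\theta_0-u,\kappa_0+C_tu,s_0e^{2tu})$. Take $\cT=\cG_h\cup B_m^c$, average over $\cG_h$
and let $m\to\infty$. An infinite cluster meets $\cG_h$ almost surely, so $\pi_N(h)$ has the same
monotonicity. By Corollary \ref{cor:surv}(a), so does survival.

Suppose that $(\theta,\kappa)$ survives. By Corollary \ref{cor:surv}(b), so does
$(\lambda\theta,\lambda\kappa,\lambda^{-5/2})$ for $1\le\lambda\le2^{2/5}$. Increasing $s$ to $1$
and iterating gives (a). For (b), apply the lemma on a compact neighbourhood of the given set,
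with $t$ so small that $2t|\theta|\le1$ there. Take $\lambda=e^{8t\delta/5}$ and follow the curve
from $(\lambda\theta,\lambda\kappa,\lambda^{-5/2})$ until $u=2\delta$. It ends at
$(\lambda\theta-2\delta,\lambda\kappa+2C_t\delta,1)$. For small $\delta$ we have
$\lambda\le1+2t\delta$, and so $\lambda\theta-2\delta\le\theta-\delta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:diff}]
\emph{Step 1: pivotal paths.} Let $\mathsf h$, $\mathsf v$, $\mathsf u$ be the expected numbers of
horizontal edges, vertical edges and sites that are open and pivotal for $\{o\lra\cT\}$. By Russo's
formula,
\[
(n+\theta)\partial_\theta f=\mathsf h,\qquad\kappa\,\partial_\kappa f=\mathsf v,\qquad
s\,\partial_sf=\mathsf d:=\mathsf u-\mathsf h-\mathsf v .
\]
Every open self-avoiding path from $o$ to $\cT$ traverses all open pivotal edges, in the same order
and direction. Call a path \emph{pivotal} if it consists of such edges, taken in this direction.
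Maximal pivotal paths are vertex-disjoint and all their sites are pivotal. So their expected number
is at most $\mathsf d$. In particular $\mathsf d\ge0$, and the expected number of maximal
horizontal pivotal paths is at most $\mathsf d+\mathsf v$.

Let $k=\lfloor tn\rfloor$, and let $\mathsf z$ be the expected number of horizontal pivotal paths
with between $3$ and $k$ edges. A path with $m$ edges has at least $(m-k)(k-2)$ subpaths of these
lengths. Therefore
\begin{equation}\label{eq:runs}
\mathsf h\le k(\mathsf d+\mathsf v)+\frac{\mathsf z}{k-2}.
\end{equation}
We will show that
\begin{equation}\label{eq:z}
\mathsf z\le Cn^2\mathsf v+C\mathsf u .
\end{equation}
Inserting this and $\mathsf u=\mathsf d+\mathsf h+\mathsf v$ into \eqref{eq:runs} gives
$\mathsf h\le\frac32tn\,\mathsf d+C_tn\,\mathsf v$ for large $N$, which proves the lemma.

\emph{Step 2: the probability that a path is pivotal.} Let $A$ and $B$ be the sets of sites
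connected to $o$ and to $\cT$. Let $\bar A$ consist of $o$, $A$, and the sites joined to $A$ by an
open edge. Define $\bar B$ likewise from $\cT$ and $B$. The sites of $\bar A\setminus A$ and of
$\bar B\setminus B$ are closed. These four sets are found by revealing the sites of
$\bar A\cup\bar B$ and the edges touching $A\cup B$, and all other variables keep their product
law. For a self-avoiding path $\Gamma=(v_0,\dots,v_j)$ with $1\le j\le k+2$, put
\[
\Omega_\Gamma=\{o\nlra\cT,\ v_0\in\bar A\setminus\bar B,\ v_j\in\bar B\setminus\bar A,\
v_1,\dots,v_{j-1}\notin\bar A\cup\bar B\}.
\]
We claim that, if $t$ is small,
\begin{equation}\label{eq:piv}
\tfrac14w(\Gamma)\P(\Omega_\Gamma)\le\P(\Gamma\text{ is pivotal})\le3w(\Gamma)\P(\Omega_\Gamma),
\end{equation}
where the upper bound is asserted only for horizontal $\Gamma$.

If $\Gamma$ is pivotal, closing its edges gives a configuration in $\Omega_\Gamma$ in which the
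interior sites of $\Gamma$ are open. Writing $p_e$ for the edge probabilities, we get
$\P(\Gamma\text{ is pivotal})\le s^{j-1}\P(\Omega_\Gamma)\prod_{e\in\Gamma}p_e/(1-p_e)$. This
implies the upper bound.

For the lower bound, work on $\Omega_\Gamma$. Require that the interior sites of $\Gamma$ be open.
Require also that no two vertices of $\Gamma$ be joined by a path, otherwise disjoint from
$\Gamma$, whose edges and interior sites are unrevealed and open. By Lemma \ref{lem:upper}(b) this
has conditional probability at least $s^{j-1}(1-Ct)\ge s^{j-1}/2$. Now open the edges and the two
end sites of $\Gamma$, at the cost of a factor $s^2\prod p_e$. In the new configuration, the only
open sites in $\bar A$ are those of $A\cup\{v_0\}$, and the only open sites in $\bar B$ are those
of $B\cup\{v_j\}$. A path bypassing an edge of $\Gamma$ would thus contain a path of the excluded
kind. So $\Gamma$ is pivotal, and \eqref{eq:piv} follows.

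\emph{Step 3: moving to the next layer.} By \eqref{eq:piv},
$\mathsf z\le3\E\sum_\Gamma w(\Gamma)\one_{\Omega_\Gamma}$, the sum being over horizontal paths
with $3\le j\le k$. Let $v'$ denote the upper neighbour of $v$. We use the following observation.
For a fixed configuration and a fixed vertex $v$, the possible initial segments
$(v_0,\dots,v_l)$ with $v_l=v$ have total weight at most $(1+|\theta|/n)^k\le C$. Indeed, their
reversals are distinct trajectories of the horizontal walk from $v$, stopped on first hitting
$\bar A$. The same bound holds for final segments. Each term of the sum belongs to at least one of
four cases, in which $l$ denotes an index in $\{1,\dots,j-1\}$.

\begin{enumerate}[label=(\roman*)]
\item \emph{No $v_l'$ lies in $\bar A\cup\bar B$.} Then $\Omega_{\Gamma^*}$ occurs for
$\Gamma^*=(v_0,v_1,v_1',\dots,v_{j-1}',v_{j-1},v_j)$, and $w(\Gamma^*)=(\kappa/n)^2w(\Gamma)$. A
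vertical edge is the second edge of at most one pivotal path of this shape. By \eqref{eq:piv},
these terms contribute at most $Cn^2\mathsf v$.
\item \emph{Some $v_l'$ lies in $\bar A\setminus\bar B$.} Then $\Omega_{\Gamma^*}$ occurs for
$\Gamma^*=(v_l',v_l,\dots,v_j)$. After summing over the initial segment, the contribution is at
most $Cn\sum_{\Gamma^*}w(\Gamma^*)\P(\Omega_{\Gamma^*})$. A vertical edge is the first edge of at
most $k$ pivotal paths of this shape. So the contribution is at most $Cnk\,\mathsf v$.
\item \emph{Some $v_l'$ lies in $\bar B\setminus\bar A$.} Argue as in (ii), with
$\Gamma^*=(v_0,\dots,v_l,v_l')$.
\item \emph{Some $v_l'$ lies in $\bar A\cap\bar B$.} Such a site is closed and pivotal. After
summing over both segments, the contribution is at most $C\frac{1-s}s\mathsf u$.
\end{enumerate}
Adding the four bounds proves \eqref{eq:z}.
\end{proof}

\section{The percolation threshold}\label{sec:perc}

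From now on $s=1$. The two results of this section compare percolation with survival.

\begin{theorem}\label{thm:sub}
Let $(\theta_N,\kappa_N)\to(\theta,\kappa)$, where $\kappa\ge0$. If the model
$(\theta_N,\kappa_N)$ percolates for infinitely many $N$, then $(\theta+\delta,\kappa)$ survives
for every $\delta>0$.
\end{theorem}

\begin{theorem}\label{thm:sup}
If $\kappa>0$ and $(\theta,\kappa)$ survives, then for every $\delta>0$ the model
$(\theta+\delta,\kappa+\delta)$ percolates for all large $N$.
\end{theorem}

We deduce the main theorem first.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\kappa>\kappa_c(\theta)$ and let $\delta$ be small. By Proposition \ref{prop:trade}(b),
$(\theta-2\delta,\kappa+2C\delta)$ survives. By Theorem \ref{thm:sup}, the model
$(\theta-\delta,\kappa+(2C+1)\delta)$ percolates for large $N$. Hence
$\limsup n\epsilon_c(N)\le\kappa_c(\theta)$.

Next let $\kappa>\liminf n\epsilon_c(N)$. By Theorem \ref{thm:sub}, $(\theta+\delta,\kappa)$
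survives. By Proposition \ref{prop:trade}(b), so does $(\theta,\kappa+C\delta)$. Hence
$\kappa_c(\theta)\le\liminf n\epsilon_c(N)$. This proves convergence in $[0,\infty]$.

If $\kappa_c(\theta)=0$, then Theorem \ref{thm:sub} applies with some $\kappa_N\to0$, and
$(\theta+1,0)$ survives. Started in a single layer, this process is a rescaling of the
one-dimensional measure-valued epidemic. That epidemic dies out almost surely for every
transmission rate \cite[Theorem 1.2]{LPZ}. So $\kappa_c>0$.

By \eqref{eq:MVX}, $\kappa_c(0)<\infty$. Proposition \ref{prop:trade}(b) then gives a surviving
pair with $\theta<0$, and part (a) and monotonicity show that $\kappa_c$ is finite everywhere.
Part (b) also gives $0\le\kappa_c(\theta-\delta)-\kappa_c(\theta)\le C\delta$, locally uniformly.

Finally let $\kappa>\kappa_c(\theta)$. For small $\delta$ the model
$(\theta-2\delta,\kappa-\delta)$ percolates for large $N$. So \eqref{eq:mf} below gives
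$\P(o\lra\infty)\ge c/n$. The matching upper bound is Lemma \ref{lem:upper}(a).
\end{proof}

\subsection{The case $\kappa<\kappa_c$}

\begin{proof}[Proof of Theorem \ref{thm:sub}]
We use the mean field bound of Aizenman and Barsky \cite{AB} in the form of
\cite[Theorem 1.1]{DT}. If the edges of a transitive graph are open with probabilities
$1-e^{-\beta J_e}$, for invariant and summable weights $J_e$, then
$\P_\beta(o\lra\infty)\ge(\beta-\beta_c)/\beta$ for $\beta>\beta_c$. Let $p_e$ be the edge
probabilities of a percolating model, and take $J_e=-\log(1-p_e)$, so that $\beta_c\le1$. Then
\begin{equation}\label{eq:mf}
\P_{1+\delta/n}(o\lra\infty)\ge\frac\delta{n+\delta}.
\end{equation}
The parameters of the models with $\beta=1+\delta/n$ converge to $(\theta+\delta,\kappa)$. For these
models, $\limsup_N\pi_N(h)\ge\delta$ for all $h$. Now apply Corollary \ref{cor:surv}(a).
\end{proof}

\subsection{The case $\kappa>\kappa_c$}

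Fix a surviving pair $(\theta,\kappa)$ with $\kappa>0$, with edge probabilities $p_e$, and fix a
small $\delta>0$. Let $\zeta_e$ be independent exponential variables of rates $-\log(1-p_e)$. An
edge is open \emph{at level $j$} if $\zeta_e\le1+j\delta/n$, and $\P_j$ is the law of this
configuration. Its parameters converge to $(\theta+j\delta,\kappa)$. Since $\delta$ is arbitrary,
it suffices to prove percolation at a level given by an absolute constant. It also suffices to
show that any given infinite set of values of $N$ contains a subsequence on which this holds. We
therefore pass to subsequences freely.

We measure a finite set $R\subset V$ by
\[
\|R\|=\sum_z\min\big(1,|R\cap z|/n^2\big).
\]
Let $g_R(v)=n^{-1}\min(1,n^2/|R\cap z|)$ for $v\in R\cap z$, and $g_R=0$ outside $R$. This is a
diffuse source with $g_R[z]=\|R\cap z\|$.

The \emph{extension} $R^+$ of $R$ in a rectangle $\Lambda$, at level $j$, is defined as follows.
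Open each edge of $\Lambda$ with exactly one end in $R$ with probability
$1-(1-p_e)^{\delta/n}$. Open each edge of $\Lambda\setminus R$ with its level $j$ probability.
Then $R^+$ consists of $R$ and the vertices connected to it by these edges. If $R$ is the level $j$
cluster of some set in $\Lambda$, then, given $R$, the level $j+1$ cluster contains a set
distributed as $R^+$.

\begin{lemma}\label{lem:sprinkle}
There is $\alpha=\alpha(\delta)\in(0,1)$ such that the following holds for $j\le2$ and all
deterministic $R$ and $\Lambda$. If $g$ is a diffuse source supported in $R\cap\Lambda$, and
$\cT\subset\Lambda$ is an independent random set, then
\[
\P(R^+\cap\cT=\emptyset)\le\P_j(S_g\nlra\cT\text{ in }\Lambda)^\alpha .
\]
\end{lemma}

\begin{proof}
By Jensen's inequality we may take $\cT$ deterministic, and we may assume that it is disjoint from
$R$. Let $\cK$ be the level $j$ cluster of $\cT$ in $\Lambda\setminus R$. Let
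$W=n^{-1}\sum p_e$, the sum being over edges from $\cK$ to $R\cap\Lambda$. The left side is at most
$\E e^{-\delta W}$.

Under $\P_j$, a connection from $S_g$ to $\cT$ must enter $\cK$ through one of these edges, whose
end in $R$ is connected to $S_g$ in $\Lambda\setminus\cK$. Given $\cK$, all edges involved in these
events are unexamined. By Lemma \ref{lem:upper}(c) and the Harris inequality,
\[
\P_j(S_g\nlra\cT\text{ in }\Lambda\mid\cK)\ge\prod_e(1-Cp_e/n)\ge e^{-C'W}
\]
for a constant $C'>1$. Finally, $\E e^{-\delta W}\le(\E e^{-C'W})^{\delta/C'}$.
\end{proof}

Let $S_m$ be an independent copy of $\cG_1\cap B_m$. From now on $\cT$ is the following random
set, depending on $h\in(0,1]$. Keep each cell independently with probability $h$, and restrict
another copy of $\cG_1$ to the kept cells. For deterministic $R$ we have
$\P(R\cap\cT\ne\emptyset)\le h\|R\|$. So, for any $R$ independent of $\cT$,
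\begin{equation}\label{eq:target}
\P\big(\|R\|<1/(2h)\big)\le2\,\P(R\cap\cT=\emptyset).
\end{equation}
In the next lemma it is important that $m$ does not depend on $h$, and that $d$ does not depend on
$\Lambda$.

\begin{lemma}\label{lem:shell}
For every $\eta>0$ there is $m\ge1$ with the following property. For every $h$ there is $d$ such
that all rectangles $\Lambda\supset B_m$ satisfy
\[
\limsup_{N\to\infty}\P_0\big(S_m\nlra\cT\setminus\Lambda\text{ in }\Lambda^{+d}\big)\le\eta .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: choice of $m$.} By Theorem \ref{thm:conv}, $q(h')=\lim_N\P_0(S_0\lra\cG_{h'})$ exists
and decreases to some $\Theta>0$ as $h'\downarrow0$. Choose $k$ with $(1-\Theta/2)^k\le\eta/8$, and
then $h_0$ with $k(q(h_0)-\Theta)\le\eta/8$. By the same theorem, for large $T$ there is an open
path of length at most $Tn$ from $S_0$ to $\cG_{h_0}$ with limiting probability at least
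$3\Theta/4$. By \eqref{eq:lyap}, the expected number of such paths that leave $B_r$ is at most
$C_T/r^2$. So for some $r$,
\[
\liminf_N\P_0(S_0\lra\cG_{h_0}\text{ in }B_r)\ge\Theta/2 .
\]
Take $m$ so that $B_m$ contains $k$ disjoint translates of $B_r$. For $h'\le h_0$, couple the
ghosts so that $\cG_{h'}\subset\cG_{h_0}$. Then
\[
\limsup_N\P_0(S_m\nlra\cG_{h'})\le(1-\Theta/2)^k+k\big(q(h_0)-q(h')\big)\le\eta/4 .
\]
For a fixed rectangle $\Lambda'$, Lemma \ref{lem:upper}(c) gives
$\P_0(S_m\lra\cG_{h'}\cap\Lambda')\le C_{\Lambda'}h'$. Letting $h'\to0$, we obtain
\begin{equation}\label{eq:far}
\limsup_N\P_0(S_m\nlra\cG_1\setminus\Lambda')\le\eta/4\qquad\text{for every rectangle }\Lambda'.
\end{equation}

\emph{Step 2: many exits.} For $1\le j\le J$, let $\cC_j$ be the cluster of $S_m$ in
$\Lambda^{+4j}$. Let $Z_j$ be the set of vertices outside $\Lambda^{+4j}$ joined to $\cC_j$ by an
open edge. Let $\nu\in(0,1)$, and suppose that $|Z_j|\le\nu n$ for some $j$. At the first such $j$,
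Lemma \ref{lem:upper}(c) bounds the conditional probability of
$S_m\lra\cG_1\setminus\Lambda^{+4J}$ by $C\nu$. Fix $\nu$ with $C\nu\le\eta/4$. By
\eqref{eq:far},
\begin{equation}\label{eq:exits}
\limsup_N\P_0\big(|Z_j|\le\nu n\text{ for some }j\le J\big)\le\eta/2 .
\end{equation}

\emph{Step 3: one trial in each shell.} The shells
$U_j=\Lambda^{+(4j+2)}\setminus\Lambda^{+(4j-2)}$ are disjoint. Condition on $S_m$, on the edges
touching $\cC_j$, and on $\cT$ in the earlier shells. We claim that on $\{|Z_j|>\nu n\}$, the
cluster $\cC_{j+1}$ meets $\cT\cap U_j$ with conditional probability at least $c\nu h$. It is
enough to show that it meets $\cG_1\cap U_j$ with probability at least $c\nu$.

This is clear if $|\cC_j\cap U_j|\ge n^2$. Otherwise, choose $Z\subset Z_j$ with
$|Z|=\lceil\nu n\rceil$. The edges within $U_j\setminus\cC_j$ are unexamined. Run a horizontal walk
of at most $tn$ steps from a point of $Z$. It reaches distance $1$ from its starting point with
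probability at most $Ct$, and until then it stays in $U_j$. By Lemma \ref{lem:rw}(b), it hits
$(\cC_j\cap U_j)\cup Z$ at a positive time with probability at most
$Cn^2\sqrt{tn}/N=C\sqrt t$, and it intersects itself with probability at most
$Cn^{3/2}/N=o(1)$. For a small constant $t\le t_0$, it does none of these things with probability
at least $\frac12$. Apply Lemma \ref{lem:count} with $g=\one_Z$, $g'\equiv n^{-2}$ and
$U=U_j\setminus\cC_j$. We get $\Sigma\ge c\,|Z|\,tn\,n^{-2}\ge c\nu$, and the claim follows.

The outcome of trial $j$ is known at trial $j+1$. So the probability that $|Z_j|>\nu n$ for all
$j\le J$ and every trial fails is at most $(1-c\nu h)^J$. Choose $J$ to make this at most $\eta/2$,
put $d=4J+4$, and use \eqref{eq:exits}.
\end{proof}

There is no symmetry exchanging the two axes. As in \cite{BG,MaT}, we therefore choose the shape of
the rectangle so that all its sides are likely to be reached. The \emph{faces} associated with
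$(a,b)$ are the eight images of $[a,6a]\times[0,6b]$ and $[0,6a]\times[b,6b]$ under the reflections
in the axes.

\begin{lemma}\label{lem:rect}
For every $\eta>0$ there is $m\geq1$ with the following property. For every $h$ there are integers
$a,b\ge\max(m,1/h)$ such that, along a subsequence of $N$, every face $F$ satisfies
\[
\P_1\big(S_m\nlra\cT\cap F\text{ in }\Lambda(6a,6b)\big)\le\eta .
\]
\end{lemma}

\begin{proof}
Put $\eta_0=\eta^4/6$, and take $m$ and $d$ from Lemma \ref{lem:shell} applied with $\eta_0^2$. Fix
an integer $a_0\ge\max(m,d,1/h)$, and let $a,b$ range over $\{2^ja_0:j\ge0\}$. Let
$E^1_\lambda(a,b)$ be the event that $S_m$ is connected in $\Lambda(\lambda a,\lambda b)$ to
$\cT\cap\{|z_1|>a\}$. Define $E^2_\lambda(a,b)$ in the same way with $\{|z_2|>b\}$. Pass to a
subsequence along which the probabilities of all these events, for $\lambda\in\{2,3\}$, converge at
levels $0$ and $1$. By Lemma \ref{lem:shell} and the Harris inequality, each pair $(a,b)$ satisfies
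\begin{equation}\label{eq:either}
\lim\P_0(E_2^i(a,b))\ge1-\eta_0\qquad\text{for $i=1$ or for $i=2$.}
\end{equation}
Say that $(a,b)$ has \emph{type $i$} if $\lim\P_1(E^i_3(a,b))\ge1-5\eta_0$. Every pair has at least
one type. We claim that both types occur.

Suppose that no pair has type $2$. Then \eqref{eq:either} holds with $i=1$ for all pairs
$(2^ja_0,a_0)$. Let $a=2^Ja_0$. Let $R$ be the level $0$ cluster of $S_m$ in $\Lambda(3a,3a_0)$, and
let $R'=R\cap\Lambda(a,2a_0)$. For each $j<J$, \eqref{eq:target} gives
\[
\P_0\big(\|R'\cap\{2^ja_0<|z_1|\le2^{j+1}a_0\}\|<\tfrac12\big)\le2\eta_0+o(1).
\]
By Markov's inequality, $\|R'\|\ge J/4$ outside probability $4\eta_0+o(1)$. Fix such an $R$, and let
$\cT'$ be the part of $\cT$ in the top row of $\Lambda(a,2a_0)$. Apply Lemma \ref{lem:link} with
$r=4a_0$, conditionally on the kept cells. In an independent configuration,
\[
\P_0\big(S_{g_{R'}}\nlra\cT'\text{ in }\Lambda(3a,3a_0)\big)
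\le\E\exp\Big(-c\sum_zg_{R'}[z]\,\one_{\{(z_1,2a_0)\text{ is kept}\}}\Big)\le e^{-c'hJ}.
\]
Here $c$ and $c'$ depend on $a_0$ but not on $J$, since each column has only $4a_0+1$ cells. By
Lemma \ref{lem:sprinkle}, $\lim\P_1(E_3^2(a,a_0))\ge1-4\eta_0-e^{-\alpha c'hJ}$. For large $J$ this
is a contradiction. The same argument with the coordinates exchanged shows that type $1$ occurs.

Consequently there are a pair of type $1$ and a pair of type $2$ which are equal, or differ by a
factor $2$ in one coordinate. Let $(a,b)$ be their coordinatewise minimum. For each of the two
families of four faces, $S_m$ is connected in $\Lambda(6a,6b)$ to the part of $\cT$ in their union
with probability at least $1-6\eta_0$, for large $N$. By the Harris inequality and reflection
symmetry, each single face is missed with probability at most $(6\eta_0)^{1/4}=\eta$.
\end{proof}

We now fix the constants in the following order. Choose $\eta$ with $2(5\eta)^\alpha\le1/100$, and
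take $m$ from Lemma \ref{lem:rect}. With $c_m$ from Lemma \ref{lem:link}, choose $M\ge1$ such that
$e^{-\alpha c_mM/4}\le\eta$. Put $h=1/(84M)$, and take $a$, $b$ and the subsequence from Lemma
\ref{lem:rect}.

Partition $\Z^2$ into the \emph{tiles} $Q_y=(ay_1,by_2)+[0,a)\times[0,b)$, $y\in\Z^2$. A tile $Q$ is
\emph{heavy} for $R$ if $\|R\cap Q\|\ge M$. For a face $F$, the set $Q_y+F$ is a union of $42$
tiles. Their indices differ from $y$ by $1,\dots,6$ in one coordinate and by $0,\dots,6$ in the
other. By choosing $F$ we may prescribe which coordinate is which, and both signs.

\begin{proposition}\label{prop:step}
Let $Q$ be heavy for a deterministic set $R$, and let $F$ be a face. Let $R^+$ be the extension of
$R$ at level $2$ in $\Lambda=Q+\Lambda(6a,6b)$. For large $N$ in the subsequence, uniformly in $R$,
some tile of $Q+F$ is heavy for $R^+$ with probability at least $99/100$.
\end{proposition}

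\begin{proof}
Put $g=g_{R\cap Q}$ and $\cT'=\cT\cap(Q+F)$. We use Lemma \ref{lem:sprinkle} twice, first starting
from $\cT'$ and then starting from $R$.

Let $\cK$ be the level $1$ cluster of $\cT'$ in $\Lambda$. For each $z\in Q$, Lemma \ref{lem:rect}
shows that $\cK$ misses the independent set $z+S_m$ with probability at most $\eta$. Hence
$\P(\|\cK\cap(z+B_m)\|<\frac12)\le2\eta$. By Markov's inequality, outside probability $4\eta$ the
cells $z$ with $\|\cK\cap(z+B_m)\|\ge\frac12$ carry at least half of $\sum_zg[z]\ge M$. On this
event, $g'=g_{\cK\cap(Q+B_m)}$ satisfies
\[
\sum_{|z-z'|_\infty\le m}g[z]g'[z']\ge M/4 .
\]
Apply Lemma \ref{lem:sprinkle} to the set $\cK$, with source $g'$ and target $S_g$, and bound its
right side by Lemma \ref{lem:link}. This gives
\[
\P_2(S_g\nlra\cT'\text{ in }\Lambda)\le4\eta+e^{-\alpha c_mM/4}\le5\eta .
\]
Applying Lemma \ref{lem:sprinkle} to $R$, we get $\P(R^+\cap\cT'=\emptyset)\le(5\eta)^\alpha$. By
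\eqref{eq:target}, $\|R^+\cap(Q+F)\|\ge42M$ with probability at least $99/100$. Then one of the $42$
tiles is heavy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sup}]
We grow a set $R$, starting from all the vertices of $Q_0$. This tile is heavy, since $ab\ge M$. At
every stage, edges with no end in $R$ are unexamined. For an edge with exactly one end in $R$, we
know only that $\zeta_e>\lambda_e$ for some recorded $\lambda_e\ge0$.

A \emph{step} in a rectangle $\Lambda$ is carried out as follows. For each edge of $\Lambda$ with
exactly one end in $R$, test whether $\zeta_e\le\lambda_e+\delta/n$. Then add to $R$ the level $2$
clusters in $\Lambda\setminus R$ of the outer ends of the edges that pass the test. This preserves
the form of our information. By the lack of memory of the $\zeta_e$, the new set is conditionally
distributed as $R^+$. So Proposition \ref{prop:step} applies at every step.

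Call $y\in13\Z^2$ \emph{reached} once we have assigned to it a heavy tile $Q_{y'}$ with
$|y'-y|_\infty\le6$. Initially $0$ is reached. To try the bond from a reached $y$ to $y+(13,0)$, make
successive steps from heavy tile to heavy tile. Choose each face so that the first index increases,
and the second index moves in the direction of $y_2$ or stays put (either direction will do if it
equals $y_2$). The second index then stays within $6$ of $y_2$. Stop when the first index is at least
$y_1+7$. This takes at most $13$ steps, and the first index is then at most $y_1+12$. So
$y+(13,0)$ is reached with conditional probability at least $0.87$. The other three directions are
treated in the same way.

Try the bonds from reached to unreached sites one at a time, each at most once. The reached set
dominates the cluster of the origin in bond percolation on the square lattice with parameter $0.87$.
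So $R$ becomes infinite with positive probability. Each edge lies in the rectangles of at most $K_0$
steps, for an absolute constant $K_0$. All edges used are therefore open at level $K_0+2$. Every
vertex of $R$ is joined to the finite set $Q_0$ by such edges, so this level percolates.
\end{proof}

\section{The layered Ising model}\label{sec:ising}

We use the FKG and Griffiths inequalities and two further standard facts about ferromagnetic pair
interactions. In zero field, a four-point function is at most the sum over its three pairings
\cite{Leb}. In a nonnegative field, the covariance of two spins is at most its value in zero field
\cite{GHS}. If $H_x$ is the local field acting on $\sigma_x$, conditioning on the other spins gives
Callen's identity
\begin{equation}\label{eq:callen}
\langle\sigma_u\sigma_x\rangle=\langle\sigma_u\tanh H_x\rangle,\qquad u\ne x .
\end{equation}

\begin{lemma}\label{lem:tanh}
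In a zero field ferromagnet, let $H=\sum_ya_y\sigma_y$ with $a_y\ge0$ and $\sum_ya_y\le2$. Then, for
an absolute constant $c>0$,
\[
\big(1-\langle H^2\rangle\big)\langle\sigma_uH\rangle\le\langle\sigma_u\tanh H\rangle
\le\big(1-c\langle H^2\rangle\big)\langle\sigma_uH\rangle .
\]
\end{lemma}

\begin{proof}
Let $f(x)=x-\tanh x$, so that $f'=\tanh^2$. For small $c$, both $f(x)-cx^3$ and $x^3/3-f(x)$ are
nondecreasing on $[-2,2]$. Since $\langle\sigma_u\rangle=0$, the FKG inequality gives
$c\langle\sigma_uH^3\rangle\le\langle\sigma_uf(H)\rangle\le\frac13\langle\sigma_uH^3\rangle$. The
inequalities of Griffiths and Lebowitz give
$\langle\sigma_uH\rangle\langle H^2\rangle\le\langle\sigma_uH^3\rangle
\le3\langle\sigma_uH\rangle\langle H^2\rangle$.
\end{proof}

\subsection{The case $\epsilon\le c_1\gamma^{2/3}$}

Consider a single layer. It is a one-dimensional system of finite range, so its Gibbs measure is
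unique and $\tau(x)=\langle\sigma_0\sigma_x\rangle$ is summable. Put $\chi=\sum_x\tau(x)$.

\begin{proposition}\label{prop:chi}
For small $\gamma$, $\chi\le C\gamma^{-2/3}$.
\end{proposition}

\begin{proof}
Let $v=\langle H_0^2\rangle=(J_\gamma^2\tau)(0)\in(0,1]$, and let
$b=1-\langle\sigma_0\tanh H_0\rangle=1-\langle\tanh^2H_0\rangle$, so that $1-\tanh^21\le b\le1$. By
\eqref{eq:callen} and Lemma \ref{lem:tanh},
\[
b\one_{\{0\}}+(1-v)J_\gamma\tau\le\tau\le b\one_{\{0\}}+(1-cv)J_\gamma\tau .
\]
Summing the right inequality over $\Z$ gives $cv\chi\le1$. Iterating the left one, and using Lemma
\ref{lem:rw}(e), gives
\[
v\ge b\sum_{k\ge0}(1-v)^kJ_\gamma^{k+2}(0,0)\ge c\gamma v^{-1/2}.
\]
So $v\ge c\gamma^{2/3}$, and the bound follows.
\end{proof}

By the Simon--Lieb criterion (see \cite[Section 2]{DT}), the plus and minus states of a finite range
translation invariant ferromagnet with couplings $J_{uv}$ agree if some finite $S\ni0$ satisfies
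$\sum_{u\in S,v\notin S}J_{uv}\langle\sigma_0\sigma_u\rangle_S<1$. Here $\langle\cdot\rangle_S$ has
free boundary conditions. Take $S=[-K,K]\times\{0\}$. By the Griffiths inequality and the
summability of $\tau$, the sum is at most $2\epsilon\chi+o(1)$ as $K\to\infty$. With Proposition
\ref{prop:chi}, this proves the first half of Theorem \ref{thm:ising}.

\subsection{The case $\epsilon\ge c_2\gamma^{2/3}$}

We use the random-cluster representation \cite{Gri2}, in which a coupling $J_e$ has edge parameter
$1-e^{-2J_e}$. As in \cite[Section 4.2]{MVX}, we build an oriented percolation one layer at a time.

Let $r\in(0,1)$ be a small constant, and put $\rho=\gamma^{1/3}$ and
$l=\lfloor r\gamma^{-4/3}\rfloor$. Constants below do not depend on $r$, and $\gamma$ is small in
terms of $r$. A \emph{brick} $I$ is a horizontal interval of $6l$ sites. Its two \emph{ports} are its
second and fifth blocks of $l$ sites. Let $J_I$ be the restriction of $J_\gamma$ to $I$, and let
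$G_I=\sum_{k\ge1}J_I^k$. By Lemma \ref{lem:rw}(c) and (d),
\begin{equation}\label{eq:GI}
G_I\le C\gamma^2l\le Cr\rho^2,\qquad G_I(x,y)\ge c_0\gamma^2l\quad\text{for $x,y$ in the ports.}
\end{equation}
Put $q=\lceil c_0\rho l/4\rceil$ and $\epsilon_0=\rho/(\gamma^2lq)$. Then
$\epsilon_0\le Cr^{-2}\gamma^{2/3}$.

\begin{lemma}\label{lem:brick}
Let $A$ be a set of $q$ sites in one port of $I$. Consider the model on $I\cup\{*\}$ with couplings
$J_I$ in $I$, and coupling $\epsilon_0$ between the extra site $*$ and each site of $A$. If $r$ is
small, then with probability at least $1-Cr$ the cluster of $*$ in the random-cluster representation
contains at least $q$ sites of each port.
\end{lemma}

\begin{proof}
Put $m_x=\langle\sigma_*\sigma_x\rangle$ and $b_x=\langle\sigma_*H_x\rangle$, so that
$b=J_Im+\epsilon_0\one_A$. By \eqref{eq:callen} and Lemma \ref{lem:tanh},
\[
\big(1-\langle H_x^2\rangle\big)b_x\le m_x\le b_x .
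\]
The right inequality and \eqref{eq:GI} give $b\le(\mathrm{Id}+G_I)\epsilon_0\one_A\le C\rho$. In the
same way, the two-point function of the model on $I$ alone is at most $\mathrm{Id}+G_I$. Given
$\sigma_*=1$, we have the model on $I$ in the field $\epsilon_0\one_A$. By \cite{GHS}, its covariance
matrix is also at most $\mathrm{Id}+G_I$, entry by entry. Hence
$\langle H_x^2\rangle\le b_x^2+G_I(x,x)\le C\rho^2$.

The left inequality now gives $m\ge J_Im+\epsilon_0\one_A-C\rho^3$. So for $x$ in a port and small
$r$,
\[
m_x\ge c_0\gamma^2l\,\epsilon_0q-C\rho^3(1+\gamma^2l^2)\ge(c_0-Cr^2)\rho\ge c_0\rho/2 .
\]
Let $\mathcal N$ be the number of sites of a given port that are connected to $*$. In the
Edwards--Sokal coupling with $\sigma_*=1$, it is the conditional expectation of the total spin of the
port, given the edges. Thus $\E\mathcal N\ge c_0\rho l/2$ and
$\operatorname{Var}\mathcal N\le l+Cr\rho^2l^2\le Cr\rho^2l^2$. Chebyshev's inequality completes the
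proof.
\end{proof}

By the Griffiths inequality it suffices to take $\epsilon=\epsilon_0$. We work under the wired
random-cluster measure on $\Z^2$, for which $\P(0\lra\infty)$ is the magnetization of
$\mu_\gamma^+$. For $i\ge0$ and $k+i$ even, consider the brick $(3kl+[0,6l))\times\{i\}$, indexed by
$(k,i)$. These bricks are disjoint. Each of the bricks $(k\pm1,i+1)$ has a port directly above a port
of the brick $(k,i)$.

Condition on all edges of positive coupling inside the brick $(0,0)$ being open. This event has
positive probability, and it connects the brick. Call this brick \emph{good}. Now proceed row by row.
If a brick lies above a good brick, choose $q$ sites in the adjoining port of the lower brick that are
connected to the origin by revealed edges. Let $A$ be the set of their upper neighbours. Reveal these
$q$ vertical edges and the horizontal edges inside the new brick. Call the new brick good if each of
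its ports has at least $q$ sites connected to the origin by revealed edges.

By the comparison between boundary conditions, the conditional law of the newly revealed edges
dominates the measure in Lemma \ref{lem:brick}. So each examined brick is good with conditional
probability at least $1-Cr$. Fix $r$ so that this exceeds the critical probability of oriented site
percolation in the plane. With positive probability there are then infinitely many good bricks, and
$0\lra\infty$. Hence $\mu_\gamma^+\ne\mu_\gamma^-$, which completes the proof of Theorem
\ref{thm:ising}.\qed

\appendix
\section{Random walk estimates}

Here space is not rescaled. Let $D$ be either the uniform kernel on $1\le|x-y|\le N$, or the kernel
$J_\gamma$ with $N=1/\gamma$. Put $\hat D(\xi)=\sum_yD(0,y)e^{\mathrm i\xi y}$. Let $D_I$ be the
restriction of $D$ to an interval $I$ of $L$ sites. The following standard bounds are uniform for
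large $N$.

\begin{lemma}\label{lem:rw}
\begin{enumerate}[label=(\alph*)]
\item For $|\xi|\le\pi$, $1-|\hat D(\xi)|\ge c\min(N^2\xi^2,1)$ and $|\hat D(\xi)|\le C/(N|\xi|)$.
\item For $k\ge1$, $D^k(x,y)\le\frac C{N\sqrt k}\min\big(1,kN^2/|x-y|^2\big)$.
\item Fix $t>0$ and let $L/N$ be large. If $x,y\in I$ are at distance at least $tL$ from $I^c$, and
$t\le kN^2/L^2\le1$, then $D_I^k(x,y)\ge c_t/L$.
\item If $L/N$ is large, then $\sum_{k\ge1}D_I^k(x,y)\le CL/N^2$.
\item For $k\ge1$, $D^{2k}(0,0)\ge c/(N\sqrt k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $1-\hat D(\xi)^2=\sum_yD^2(0,y)(1-\cos\xi y)$, and $D^2(0,y)\ge c/N$ for $|y|\le cN$.
This gives the first bound. The second follows by summation by parts, since $D(0,\cdot)$ has total
variation at most $C/N$.

(b) The bound $C/(N\sqrt k)$ is clear for $k=1$, and follows from (a) by Fourier inversion for
$k\ge2$. For the other bound, one half of the walk must travel at least $|x-y|/2$. Apply Chebyshev's
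inequality to that half and the first bound to the other half.

(c) Let $k'=\lfloor\beta^2L^2/N^2\rfloor$, with $\beta$ small in terms of $t$. By the invariance
principle, with probability at least $c(\beta,t)$ the walk stays in $I$ for $k-k'$ steps and ends
within $\beta L$ of $y$. By (a) and Fourier inversion, the local central limit theorem holds
uniformly in $N$. So from such a point the unrestricted walk is at $y$ after $k'$ steps with
probability at least $c/(\beta L)$. By (b), applied at the exit time, the walks that leave $I$
contribute at most $C\beta/(t^2L)$ to this probability. For small $\beta$ this is less than half of
it.

(d) By the central limit theorem, from any point the walk leaves $I$ within
$k_0=\lceil L^2/N^2\rceil$ steps with probability at least $c$. By the Markov property the sum is at
most $C\sum_{k\le k_0}\max D^k$. Now use (b).

(e) By Chebyshev's inequality, $D^k(0,\cdot)$ gives mass at least $\frac12$ to a set of at most
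$CN\sqrt k$ sites. Apply the Cauchy--Schwarz inequality to $D^{2k}(0,0)=\sum_yD^k(0,y)^2$.
\end{proof}

\end{document}
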